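\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*),align=left}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\rti}{{}^{\rho}\widetilde{\R}}
\newcommand{\hN}{{}^{\rho}\widetilde{\N}}
\newcommand{\gsf}{{}^{\rho}\mathcal{GC}^{\infty}}
\newcommand{\cinfty}{\mathcal{C}^{\infty}}
\newcommand{\sint}[1]{\langle#1\rangle}
\newcommand{\drho}{\mathrm{d}\rho}
\DeclareMathOperator{\dist}{dist}
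\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Sheaf properties on arbitrary domains]{Sheaf properties of generalized smooth functions on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The topos of generalized smooth functions of Giordano, Kunzinger and Vernaeve rests on a sheaf theorem. That theorem requires a functionally compact exhaustion of the domain and a dynamic compatibility condition, which constrains both the values and the derivatives of the local sections. We prove that this condition, imposed on the whole domain, characterizes gluing on every set of generalized points. On every sharply open set the constraint on the derivatives can be omitted, while on general sets it cannot. If compatibility is tested only on functionally compact subsets, as in the original theorem, gluing fails for a convex sharply open set, and for the set of infinitesimals it is independent of ZFC. Finally, we turn the entire category of generalized smooth functions into a concrete site.
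\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: gluing generalized functions without exhaustions}

Our purpose is to determine on which domains, and under which compatibility condition, \emph{generalized smooth functions} (GSF) can be glued. These functions, introduced in \cite{GKV15} and developed in \cite{GKV}, are maps between arbitrary sets of generalized points. They include Schwartz distributions and Colombeau generalized functions, and they can be freely composed. However, they do not form a sheaf for the sharp topology: the characteristic function of the set $D_{\infty}$ of infinitesimals is locally constant but is not a GSF.

Vernaeve \cite[Prop.~3.13]{Ver} showed that gluing is possible along an increasing sequence of internal sets, each a neighborhood of its predecessor. Building on this, Giordano, Kunzinger and Vernaeve treated covers of any cardinality by strongly internal sets. Their \emph{dynamic compatibility condition} (DCC) lets the index of the cover depend on $\eps$ and has two parts: agreement of the values, which we call (C), and moderateness of all the derivatives, which we call (M). Their sheaf theorem \cite[Thm.~85]{GKV} says that local sections glue if the domain $X$ admits a functionally compact exhaustion and the DCC holds on each functionally compact subset of $X$. The topos of \cite{GKV} is built on this theorem, which is the most general one for such covers that we know of. Sets with an exhaustion are sharply open, but many sharply open sets, $D_{\infty}$ among them, have none.

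We obtain the following results.
\begin{enumerate}
\item The domain can be arbitrary. For every $X\subseteq\rti^{n}$, local sections glue if and only if the DCC holds on $X$ (Thm.~\ref{thm:sheaf}).
\item For every sharply open $X$, condition (C) alone is necessary and sufficient (Thm.~\ref{thm:sheaf}). As a consequence, \cite[Thm.~85]{GKV} holds without (M) (Cor.~\ref{cor:exh}). For general $X$, (M) cannot be omitted (Example~\ref{exa:M}).
\item In these two criteria a single system of defining nets is used on all of $X$, whereas \cite[Thm.~85]{GKV} allows a new system for each functionally compact subset. One would like that version, too, to hold on all sharply open sets. It fails for an increasing union of $\aleph_{1}$ intervals (Thm.~\ref{thm:gap}).
\item We determine how far that version can be proved within the class of \emph{cluster domains}. This class contains all nonempty sets with an exhaustion and, for each nonempty $Z\subseteq\R^{n}$, the set of finite points all of whose cluster points lie in $Z$. Under the continuum hypothesis (CH), it holds for a sharply open cluster domain only if there is an exhaustion (Thm.~\ref{thm:CH}). After adding $\aleph_{2}$ Cohen reals, it holds for all of them (Thm.~\ref{thm:cohen}).
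\item The whole category of GSF, with arbitrary sets of generalized points as objects, is a concrete site whose covers express the DCC (Thm.~\ref{thm:site}). The site of \cite[Thm.~101]{GKV} consists of families of strongly internal sets.
\end{enumerate}

The set-theoretical ideas behind (iii) and (iv) come from Hausdorff's gap \cite{Hau} and from the coherent families of Marde\v{s}i\'{c} and Prasolov \cite{MP}, see also \cite{DSV}. In particular, Lem.~\ref{lem:kamo} is a metric version of a theorem of Kamo \cite{Kam}; cf.~\cite[Sec.~3]{BHL}.

After fixing notation in Sec.~\ref{sec:prelim}, we prove the sheaf theorem in Sec.~\ref{sec:sheaf}. Sec.~\ref{sec:compact} deals with gluing from functionally compact subsets, and Sec.~\ref{sec:site} with the site. Forcing is used only in Lem.~\ref{lem:kamo}. Statements of \cite{GKV} are quoted and numbered as in its arXiv version.

\section{Generalized numbers, internal sets and smooth maps}\label{sec:prelim}

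Let $I=(0,1]$ and fix a gauge, i.e.~a net $\rho_{\eps}\in(0,1]$ tending to $0$ as $\eps\to0^{+}$. Only small $\eps$ matter, so we assume $\rho_{\eps}\le1/2$. In estimates we write $\rho$ for $\rho_{\eps}$. A net is \emph{moderate} if it is $O(\rho^{-N})$ for some $N\in\N$, and \emph{negligible} if it is $O(\rho^{N})$ for all $N$. The quotient is the ring $\rti$, and $\drho:=[\rho_{\eps}]$. The sets $\{x'\mid|x'-x|\le\drho^{s}\}$, $s\in\N$, form a neighborhood base at $x\in\rti^{n}$ for the \emph{sharp topology}. We write $B(y,r)$ for a closed Euclidean ball, and
\[
\|u\|_{k,A}:=\max_{|\alpha|\le k}\,\sup_{A}|\partial^{\alpha}u|.
\]

Let $A_{\eps}\subseteq\R^{n}$. The \emph{internal set} $[A_{\eps}]$ consists of the points having a representative with $x_{\eps}\in A_{\eps}$ for small $\eps$, see \cite{OV}. The \emph{strongly internal set} $\sint{A_{\eps}}$ consists of the points with $\dist(x_{\eps},A_{\eps}^{c})\ge\rho^{s}$ for some $s$ and small $\eps$. It is sharply open. A set $[K_{\eps}]$ is \emph{functionally compact} if the $K_{\eps}$ are compact and $\sup_{y\in K_{\eps}}|y|$ is moderate. A (functionally compact) \emph{exhaustion} of $X$ is a sequence of functionally compact sets with $K_{q}\subseteq\inter K_{q+1}$ and union $X$.

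We say that $X$ is \emph{closed under interleaving} if, for $x,x'\in X$ and $S\subseteq I$, the point equal to $x_{\eps}$ on $S$ and to $x'_{\eps}$ off $S$ lies in $X$. Internal sets, and hence sets with an exhaustion, have this property.

A map $f:X\to Y$, with $X\subseteq\rti^{n}$ and $Y\subseteq\rti^{d}$, is a GSF if it is \emph{defined} by a net $f_{\eps}\in\cinfty(\Omega_{\eps},\R^{d})$ on open sets $\Omega_{\eps}$ with $X\subseteq\sint{\Omega_{\eps}}$. This means that, for every representative $(x_{\eps})$ of every $x\in X$, all the nets $(\partial^{\alpha}f_{\eps}(x_{\eps}))$ are moderate and $f(x)=[f_{\eps}(x_{\eps})]$. GSF form a category $\gsf$. We use four known facts.
\begin{enumerate}[label=(F\arabic*)]
\item One can always take $\Omega_{\eps}=\R^{n}$ \cite[Lem.~18]{GKV}. Defining nets that are given to us are taken to be of this form.
\item For $x\in X$ and $k\in\N$ there is $q$ with $\|f_{\eps}\|_{k,B(x_{\eps},\rho^{q})}\le\rho^{-q}$ for small $\eps$ \cite[Thm.~17]{GKV}.
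\item If $X$ is sharply open, $\partial^{\alpha}f(x):=[\partial^{\alpha}f_{\eps}(x_{\eps})]$ depends only on the values of $f$ near $x$ \cite[Thm.~33]{GKV}.
\item If $K=[K_{\eps}]$ and $K'$ are functionally compact and $K\subseteq\inter K'$, then $[K_{\eps}+B(0,\rho^{s})]\subseteq K'$ for some $s$; see \cite[Lem.~3.12]{Ver} and \cite[Lem.~11]{GKV}.
\end{enumerate}
The following standard observation makes pointwise estimates uniform.

\begin{lem}\label{lem:unif}
Let $a_{\eps}:\Lambda_{\eps}\to[0,\infty)$, where $\Lambda_{\eps}\ne\emptyset$ for small $\eps$. If $(a_{\eps}(\lambda_{\eps}))$ is moderate (resp.~negligible) for every choice of $\lambda_{\eps}\in\Lambda_{\eps}$, then so is $(\sup a_{\eps})$.
\end{lem}

\begin{proof}
Choose $\lambda_{\eps}$ with $2a_{\eps}(\lambda_{\eps})\ge\min(\sup a_{\eps},\rho^{-1/\eps})$.
\end{proof}

\section{Sheaf properties on arbitrary domains}\label{sec:sheaf}

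\subsection{The two parts of the dynamic compatibility condition}

\begin{defn}\label{def:DCC}
A \emph{gluing datum} on $X\subseteq\rti^{n}$ consists of strongly internal sets $U_{j}=\sint{U_{j\eps}}$, $j\in J$, that cover $X$, and of a map $f:X\to Y\subseteq\rti^{d}$ such that each $f|_{U_{j}\cap X}$ is a GSF. For $\bar{\jmath}=(j_{\eps})\in J^{I}$ put $U_{\bar{\jmath}}:=\sint{U_{j_{\eps},\eps}}$. Given $S\subseteq X$ and nets $(f_{j\eps})$ defining $f|_{U_{j}\cap X}$, consider the following conditions, required for all $\bar{\jmath},\bar{h}\in J^{I}$ and all representatives:
\begin{enumerate}
\item[(C)] if $[x_{\eps}]\in S\cap U_{\bar{\jmath}}\cap U_{\bar{h}}$, then $(f_{j_{\eps},\eps}(x_{\eps})-f_{h_{\eps},\eps}(x_{\eps}))$ is negligible;
\item[(M)] if $[x_{\eps}]\in S\cap U_{\bar{\jmath}}$, then $(\partial^{\alpha}f_{j_{\eps},\eps}(x_{\eps}))$ is moderate for all $\alpha$.
\end{enumerate}
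We say that (C) \emph{holds on} $S$ if some system of nets satisfies (C), and that the DCC \emph{holds on} $S$ if some system satisfies both conditions.
\end{defn}

For functionally compact $S$ this is the DCC of \cite[Def.~81]{GKV}. Taking $\bar{h}$ constant, we see that (C) says exactly that $(f_{j_{\eps},\eps}(x_{\eps}))$ represents $f(x)$ whenever $x=[x_{\eps}]\in S\cap U_{\bar{\jmath}}$. A map is a GSF as soon as its components are, so in all proofs we take $Y=\rti$.

\subsection{Patching along a Lebesgue function}

The Lebesgue number of \cite[Lem.~79]{GKV} is obtained by minimizing a function over a compact set. We keep the function itself and use it as the local scale of a Whitney partition of unity, so that no compactness is needed.

\begin{lem}\label{lem:patch}
Let $X\subseteq\rti^{n}$ and $f:X\to\rti$. For each $\eps$ let $\mathcal{F}_{\eps}$ be a set of pairs $(W,u)$ with $W\subseteq\R^{n}$ and $u\in\cinfty(\R^{n})$. Assume that for every representative $(x_{\eps})$ of every $x\in X$:
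\begin{enumerate}
\item there is a choice of $(W_{\eps},u_{\eps})\in\mathcal{F}_{\eps}$ with $x\in\sint{W_{\eps}}$;
\item for every such choice, all $(\partial^{\alpha}u_{\eps}(x_{\eps}))$ are moderate and $[u_{\eps}(x_{\eps})]=f(x)$.
\end{enumerate}
Then $f$ is a GSF.
\end{lem}

\begin{proof}
We may assume $X\ne\emptyset$. Fix $\eps$. The function
\[
\sigma_{\eps}(y):=\sup_{(W,u)\in\mathcal{F}_{\eps}}\min\bigl(1,\dist(y,W^{c})\bigr)
\]
is $1$-Lipschitz. On $\Omega_{\eps}:=\{\sigma_{\eps}>0\}$ there are points $c_{i}$ and a locally finite smooth partition of unity $(\chi_{i})$ such that
\[
\supp\chi_{i}\subseteq B(c_{i},\sigma_{\eps}(c_{i})/4),\qquad|\partial^{\alpha}\chi_{i}|\le C_{\alpha}\sigma_{\eps}^{-|\alpha|},
\]
and no point lies in more than $C$ supports. The constants depend only on $n$ and $\alpha$. Indeed, take a maximal disjoint family of balls $B(c_{i},\sigma_{\eps}(c_{i})/40)$. The concentric balls of radii $\sigma_{\eps}(c_{i})/8$ cover $\Omega_{\eps}$, and those of radii $\sigma_{\eps}(c_{i})/2$ have bounded overlap by comparison of volumes. It remains to normalize rescaled copies of one bump function; cf.~\cite[Thm.~1.4.10]{Hor}.

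Choose $(W_{i},u_{i})\in\mathcal{F}_{\eps}$ with $\dist(c_{i},W_{i}^{c})\ge\sigma_{\eps}(c_{i})/2$, and put $F_{\eps}:=\sum_{i}\chi_{i}u_{i}$. On $\supp\chi_{i}$ we have $\dist(\cdot,W_{i}^{c})\ge\sigma_{\eps}(c_{i})/4\ge\sigma_{\eps}/5$.

Let $x=[x_{\eps}]\in X$ and $f(x)=[b_{\eps}]$. By (i), $\sigma_{\eps}(x_{\eps})\ge\rho^{s}$ for some $s$ and small $\eps$, so $x\in\sint{\Omega_{\eps}}$. Moreover, (ii) applies to every choice of indices $i_{\eps}$ with $x_{\eps}\in\supp\chi_{i_{\eps}}$. By Lem.~\ref{lem:unif}, the maximum of $|\partial^{\alpha}u_{i}(x_{\eps})|$ over these indices is moderate, and that of $|u_{i}(x_{\eps})-b_{\eps}|$ is negligible. By the Leibniz rule, $(F_{\eps})$ defines $f$.
\end{proof}

\subsection{Recovering derivatives on sharply open sets}

Without (M), the functions $u_{i}$ of the last proof still have the right values, but their derivatives are uncontrolled. We therefore proceed in three steps. We first recover the derivatives of $f$ from its values. At each scale $\rho^{s}$ we then select the local sections that match these derivatives best. Finally, we combine all the scales.

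\begin{lem}\label{lem:open}
If $X$ is sharply open and a gluing datum satisfies \textup{(C)} on $X$, then $f$ is a GSF.
\end{lem}

\begin{proof}
Assume $X\ne\emptyset$, and put $d_{h\eps}(y):=\min(1,\dist(y,U_{h\eps}^{c}))$. For each $\eps$ and $y$ choose $h\in J$ with $2d_{h\eps}(y)\ge\sup_{j}d_{j\eps}(y)$, and set $g_{\eps}(y):=f_{h\eps}(y)$. No regularity of $g_{\eps}$ is claimed.

The constructions below do not depend on any point of $X$. To check their properties, we fix a representative $(x_{\eps})$ of a point $x\in X$. Choose $j\in J$ and $s_{0}\ge1$ such that the balls $B_{\eps}^{i}:=B(x_{\eps},i\rho^{s_{0}})$ satisfy $[B_{\eps}^{3}]\subseteq X$ and $d_{j\eps}\ge2\rho^{s_{0}}$ on $B_{\eps}^{3}$ for small $\eps$. Put $u_{\eps}:=f_{j\eps}$. By Lem.~\ref{lem:unif}, each $\|u_{\eps}\|_{k,B_{\eps}^{3}}$ is moderate. By the same lemma and (C), for every $s\in\N$,
\begin{equation}\label{eq:osc}
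\sup\bigl\{|f_{h\eps}(y)-u_{\eps}(y)|\ \big|\ y\in B_{\eps}^{3},\ h\in J,\ d_{h\eps}(y)\ge\rho^{s}\bigr\}\quad\text{is negligible.}
\end{equation}
In particular, $g_{\eps}-u_{\eps}$ is uniformly negligible on $B_{\eps}^{3}$. From now on we mostly omit the index $\eps$.

\emph{Step 1: derivatives.} Let $p(y)$ be the largest integer $p\in[1,1/\eps]$ such that
\begin{equation}\label{eq:p}
|f_{h}(y')-g(y')|\le\rho^{p^{2}}\quad\text{whenever }|y'-y|\le p\rho^{p}\text{ and }d_{h}(y')\ge\rho^{p},
\end{equation}
and let $p(y):=1$ if there is none. Put
\[
g^{\alpha}(y):=r^{-|\alpha|}\Delta_{r}^{\alpha}g(y),\qquad r=\rho^{p(y)},
\]
where $\Delta_{r}^{\alpha}$ is the iterated forward difference with step $r$. By \eqref{eq:osc}, each fixed $p>s_{0}$ satisfies \eqref{eq:p} at all $y\in B^{2}$ for small $\eps$. Hence $p(y)\to\infty$ uniformly on $B^{2}$ as $\eps\to0$. Using \eqref{eq:p} with $h=j$ and $p=p(y)$, we get on $B^{2}$, for small $\eps$,
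\[
|g^{\alpha}(y)-\partial^{\alpha}u(y)|\le2^{|\alpha|}\rho^{p^{2}-p|\alpha|}+C_{\alpha}\rho^{p}\|u\|_{|\alpha|+1,B^{3}}.
\]
Therefore
\begin{equation}\label{eq:galpha}
g^{\alpha}-\partial^{\alpha}u\quad\text{is uniformly negligible on }B^{2}\text{ for each }\alpha.
\end{equation}

\emph{Step 2: one scale.} Fix a smooth $\theta\ge0$ with support in $B(0,n)$ and $\sum_{c\in\Z^{n}}\theta(\cdot-c)=1$. For $s\ge1$ and $c\in\Z^{n}$ let $Q:=B(\rho^{s}c,n\rho^{s})$. Call $h\in J$ \emph{eligible} if $d_{h}\ge\rho^{s}$ on $Q$. Its \emph{order} is the largest integer $k\in[0,1/\eps]$ such that
\[
|\partial^{\alpha}f_{h}-g^{\alpha}|\le\rho^{k}\quad\text{on }Q\text{ for all }|\alpha|<k.
\]
Let $v_{s,c}:=f_{h}$ for an eligible $h$ of maximal order, and let $v_{s,c}:=g$ if no index is eligible. Put
\[
G_{s}(y):=\sum_{c\in\Z^{n}}\theta(\rho^{-s}y-c)\,v_{s,c}(y).
\]
These functions have two properties.
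\begin{enumerate}[label=(\alph*)]
\item For each fixed $s$, $G_{s}-u$ is uniformly negligible on $B^{3}$.
\item For each fixed $s>s_{0}$, $G_{s}$ is smooth near $B^{1}$ for small $\eps$, and $\|G_{s}-u\|_{k,B^{1}}$ is negligible for all $k$.
\end{enumerate}
Property (a) follows from \eqref{eq:osc}. For (b), note that for small $\eps$ each $Q$ meeting $B^{1}$ lies in $B^{2}$. For these $Q$ the index $j$ is eligible, and by \eqref{eq:galpha} its order tends to infinity, uniformly in $Q$. So does the order of the selected index. Hence $\|v_{s,c}-u\|_{k,Q}$ is negligible, uniformly in these $Q$, and (b) follows from the Leibniz rule.

\emph{Step 3: all scales.} Put $F_{0}:=g$. Given $F_{s-1}$, let $P_{s}$ be the set of all $y$ such that $G_{s}$ is smooth near $B(y,2\rho^{s})$ and, on this ball,
\begin{equation}\label{eq:switch}
|G_{s}-F_{s-1}|\le\rho^{s^{2}},\qquad|\partial^{\alpha}G_{s}-g^{\alpha}|\le1\quad(|\alpha|\le s).
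\end{equation}
Mollify the characteristic function of the open $\rho^{s}/2$-neighborhood of $P_{s}$ at scale $\rho^{s}/4$. This gives a smooth $\chi_{s}$ with values in $[0,1]$, equal to $1$ near $P_{s}$, with $|\partial^{\alpha}\chi_{s}|\le C_{\alpha}\rho^{-s|\alpha|}$. For every $y\in\supp\chi_{s}$, the function $G_{s}$ is smooth and satisfies \eqref{eq:switch} on $B(y,\rho^{s})$. Define
\[
F_{s}:=(1-\chi_{s})F_{s-1}+\chi_{s}G_{s},\qquad F:=F_{\lfloor1/\eps\rfloor},
\]
and let $\Omega_{\eps}$ be the largest open set on which $F$ is smooth. We show that this net defines $f$.

Each $F_{s}$ is a pointwise convex combination of $g,G_{1},\dots,G_{s}$. By (a), $F_{s}-u$ is therefore uniformly negligible on $B^{3}$ for fixed $s$. Put $D_{s}:=B(x_{\eps},\rho^{s})$ and fix $t>s_{0}$. By (b) and \eqref{eq:galpha}, $D_{t}\subseteq P_{t}$ for small $\eps$, so $F_{t}=G_{t}$ near $D_{t}$. As every $\chi_{s}G_{s}$ is smooth, all $F_{s}$ with $s\ge t$ are smooth near $D_{t}$. Thus $x\in\sint{\Omega_{\eps}}$. Furthermore, $|F-F_{t}|\le\sum_{s>t}\rho^{s^{2}}\le\rho^{t}$. Since $t$ is arbitrary, $(F(x_{\eps}))$ represents $f(x)$.

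It remains to bound the derivatives. Fix $k\ge1$, put $R:=\|u\|_{k,B^{3}}+2$, and choose $N$ with $R+1\le\rho^{-N}$ for small $\eps$. Fix $t>\max(s_{0},N,k^{2}+3k)$. We claim that, for small $\eps$,
\begin{equation}\label{eq:ind}
\|F_{s}\|_{k,D_{s}}\le R+\sum_{i=t+1}^{s}\rho^{i}\qquad(t\le s\le1/\eps).
\end{equation}
For $s=t$ this follows from (b). Let $s>t$ and $y\in D_{s}$. We may assume $y\in\supp\chi_{s}$, since otherwise $F_{s}=F_{s-1}$ near $y$. The ball $B(y,\rho^{s})$ lies in $D_{s-1}$. On it, the derivatives of $G_{s}$ up to order $k$ are bounded by $R$, by \eqref{eq:galpha} and \eqref{eq:switch}. So $w:=G_{s}-F_{s-1}$ satisfies
\[
\|w\|_{0,B(y,\rho^{s})}\le\rho^{s^{2}},\qquad\|w\|_{k,B(y,\rho^{s})}\le2\rho^{-N}.
\]
Taylor's formula and the equivalence of norms on polynomials of degree less than $k$ give
\[
|\partial^{\beta}w(y)|\le C\bigl(r^{-|\beta|}\rho^{s^{2}}+r^{k-|\beta|}\rho^{-N}\bigr)\qquad(|\beta|<k,\ 0<r\le\rho^{s}).
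\]
Take $r=\rho^{(k+2)s}$. For $|\alpha|\le k$, the Leibniz rule gives at $y$
\[
|\partial^{\alpha}F_{s}|\le(1-\chi_{s})|\partial^{\alpha}F_{s-1}|+\chi_{s}|\partial^{\alpha}G_{s}|+C'\bigl(\rho^{s(s-k^{2}-3k)}+\rho^{2s-N}\bigr),
\]
where $C'$ depends only on $n$ and $k$. Both exponents are at least $s+1$, so the last term is at most $\rho^{s}$ as soon as $2C'\rho\le1$. This proves \eqref{eq:ind}. In particular $|\partial^{\alpha}F(x_{\eps})|\le\rho^{-N}$ for $|\alpha|\le k$ and small $\eps$.
\end{proof}

\subsection{The sheaf theorem}

\begin{thm}\label{thm:sheaf}
Let $X\subseteq\rti^{n}$ be an arbitrary set, and let $((U_{j})_{j\in J},f)$ be a gluing datum on $X$.
\begin{enumerate}
\item $f$ is a GSF if and only if the DCC holds on $X$.
\item If $X$ is sharply open, $f$ is a GSF if and only if \textup{(C)} holds on $X$.
\item Let $X$ be closed under interleaving and covered by strongly internal sets $V_{q}$, $q\in\N$. Then in \textup{(i)} and \textup{(ii)} it suffices that the respective condition holds on each $X\cap V_{q}$, with nets that may depend on $q$.
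\end{enumerate}
\end{thm}

\begin{proof}
If $(f_{\eps})$ defines $f$, the nets $f_{j\eps}:=f_{\eps}$ satisfy (C) and (M) on $X$. The converse in (i) is Lem.~\ref{lem:patch} for the pairs $(U_{j\eps},f_{j\eps})$, and the converse in (ii) is Lem.~\ref{lem:open}.

For (iii), discard the sets $V_{q}=\sint{V_{q\eps}}$ that miss $X$, and let $(f_{j\eps}^{q})$ be the nets given for $X\cap V_{q}$. Cover $X$ by the sets
\[
\sint{U_{j\eps}\cap V_{q\eps}\cap B(c_{\eps},\rho^{q})},
\]
indexed by $j$, $q$ and a net $(c_{\eps})$, and use $(f_{j\eps}^{q})$ as the defining net on such a set. We check that this system satisfies the required condition on all of $X$.

Let $x\in X$ lie in the set given by an $\eps$-dependent index, with first components $j_{\eps}$ and $q_{\eps}$. Because of the radius $\rho^{q_{\eps}}$, the net $(q_{\eps})$ is bounded for small $\eps$. So it suffices to argue on $S:=\{\eps\mid q_{\eps}=q\}$ for one $q$. Choose $a\in X\cap V_{q}$ and $h,i\in J$ with $a\in U_{h}$ and $x\in U_{i}$. Off $S$, replace $x_{\eps}$ by $a_{\eps}$, and replace both $j_{\eps}$ and the constant index $i$ by $h$. The new point lies in $X\cap V_{q}$ and in the sets of the original cover given by the two new indices. By (C), $f_{j_{\eps},\eps}^{q}(x_{\eps})-f_{i\eps}^{q}(x_{\eps})$ is negligible on $S$, and $(f_{i\eps}^{q}(x_{\eps}))$ represents $f(x)$. If (M) is assumed, it also shows that each $\partial^{\alpha}f_{j_{\eps},\eps}^{q}(x_{\eps})$ is moderate on $S$.
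\end{proof}

\begin{cor}\label{cor:exh}
If $X$ has an exhaustion and \textup{(C)} holds on every functionally compact subset of $X$, then $f$ is a GSF.
\end{cor}

\begin{proof}
The set $X$ is sharply open and closed under interleaving. By (F4) there are strongly internal sets with $K_{q}\subseteq V_{q}\subseteq K_{q+1}$. Apply Thm.~\ref{thm:sheaf}.(iii).
\end{proof}

Condition (M) alone does not suffice, as the characteristic function of $D_{\infty}$ shows. The next example shows that openness is needed in Thm.~\ref{thm:sheaf}.(ii). It is in the spirit of Paw\l{}ucki's functions \cite{Paw}, which have $\mathcal{C}^{k}$ extensions for all $k$ but no smooth extension.

\begin{example}\label{exa:M}
Choose maps $k,b:I\to\N_{>0}$ such that every pair of values is attained on a set accumulating at $0$. With $k=k(\eps)$ and $r:=\rho^{b(\eps)}$, put
\[
P_{\eps}:=\{(ir,0)\mid i=0,\dots,k\}\cup\{((k+1)r,\rho^{k}r^{k})\}\subseteq\R^{2}.
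\]
Take $\psi\in\cinfty_{c}(-2,2)$ with $\psi(t)=t$ on $[-1,1]$, and $\theta\in\cinfty_{c}(-1,1)$ with $\theta(0)=1$. The functions
\[
u_{\eps}(y):=\rho^{k}\psi(\rho^{-2k}y_{2}),\qquad v_{\eps}(y):=r^{k}\theta(y_{1}/r-k-1)
\]
both equal $r^{k}$ at the last point of $P_{\eps}$ and $0$ at the others. Both vanish on $B(a,1/4)$, where $a:=(-1,1)$.

Call $S\subseteq I$ of the \emph{first kind} if $k$ is bounded on $S$, and of the \emph{second kind} if $k\to\infty$ as $\eps\to0$ in $S$. Let $X\subseteq\rti^{2}$ consist of the points having a representative that lies in $P_{\eps}$ on $S$ and equals $a$ off $S$, for some $S$ of either kind. On a set of the first kind, $u_{\eps}$ and $v_{\eps}$ have moderate Lipschitz constants. On a set of the second kind, both are uniformly negligible. Hence
\[
f(x):=[u_{\eps}(x_{\eps})]=[v_{\eps}(x_{\eps})]
\]
is well defined on $X$, for all representatives. Cover $X$ by the sets $U_{S}=\sint{U_{S\eps}}$, where $U_{S\eps}:=\R^{2}$ on $S$ and $U_{S\eps}:=B(a,1/4)$ off $S$. Then $f|_{U_{S}\cap X}$ is a GSF, defined by $(u_{\eps})$ for the first kind and by $(v_{\eps})$ for the second. These nets satisfy (C) on $X$.

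Suppose that a net $(F_{\eps})$ defines $f$, and fix $m\ge1$. By (F2) there is $q$ with $\|F_{\eps}\|_{m+1,B(0,\rho^{q})}\le\rho^{-q}$ for small $\eps$ with $k(\eps)=m$. Consider small $\eps$ for which $k(\eps)=m$ and $b(\eps)$ is a fixed integer greater than $q$ and $m$. Then $F_{\eps}-u_{\eps}$ is negligible on $P_{\eps}$. The difference of $F_{\eps}$ of order $m+1$ at $0$, with step $r$ along the first axis, is at most $r^{m+1}\rho^{-q}\le\rho r^{m}$ in modulus. Therefore
\[
F_{\eps}((m+1)r,0)\le r^{m}/4,\qquad F_{\eps}((m+1)r,\rho^{m}r^{m})\ge3r^{m}/4.
\]
By the mean value theorem we find $\eps=\eps_{m}<1/m$, with $k(\eps_{m})=m$, and a point $w_{m}$ with $|w_{m}|\le\rho^{m}$ and $\partial_{2}F_{\eps}(w_{m})\ge\rho^{-m}/2$. The net equal to $w_{m}$ at $\eps_{m}$ and to $a$ elsewhere represents a point of $X$, and $\partial_{2}F_{\eps}$ is not moderate along it. So $f$ is not a GSF.
\end{example}

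\section{Gluing from functionally compact subsets}\label{sec:compact}

We now ask whether the exhaustion can be deleted from \cite[Thm.~85]{GKV} with no other change to the statement.

\begin{defn}
A set $X\subseteq\rti^{n}$ has the \emph{compact gluing property} if $f$ is a GSF for every gluing datum on $X$ that satisfies the DCC on each functionally compact subset of $X$.
\end{defn}

\subsection{Coherent families and a convex counterexample}

Let $D_{\lambda}\subseteq\N$ and $v_{\lambda}:\N\to\{0,1\}$ for $\lambda\in\Lambda$. We write $=^{*}$ for equality with finitely many exceptions. The family $(D_{\lambda},v_{\lambda})$ is \emph{coherent} if $v_{\lambda}=^{*}v_{\mu}$ on $D_{\lambda}\cap D_{\mu}$ for all $\lambda,\mu$. It is \emph{trivial} if a single $v$ satisfies $v=^{*}v_{\lambda}$ on $D_{\lambda}$ for all $\lambda$. Any countably infinite set may replace $\N$.

\begin{lem}\label{lem:obstr}
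Let $X$ be sharply open and let $(D_{\lambda},v_{\lambda})$ be a nontrivial coherent family. Let $\eps_{i}\to0$ be distinct, let $y_{i}\in\R^{n}$ and $t\in\N$, and assume:
\begin{enumerate}
\item for each nonempty functionally compact $K=[K_{\eps}]\subseteq X$ there is $\lambda$ such that $K_{\eps_{i}}\cap B(y_{i},\rho_{\eps_{i}}^{t})=\emptyset$ for all but finitely many $i\notin D_{\lambda}$;
\item for each $\lambda$ there is $[x_{\eps}]\in X$ with $x_{\eps_{i}}=y_{i}$ for all $i\in D_{\lambda}$.
\end{enumerate}
Then $X$ does not have the compact gluing property.
\end{lem}

\begin{proof}
Take a smooth $\theta$ with support in $B(0,1/2)$ and $\theta(0)=1$. For $v:\N\to\{0,1\}$ put
\[
F_{\eps_{i}}^{v}(y):=v(i)\,\theta\bigl(\rho_{\eps_{i}}^{-t}(y-y_{i})\bigr),
\]
and $F_{\eps}^{v}:=0$ for all other $\eps$. This net defines a GSF on $\rti^{n}$. Say that $\lambda$ \emph{serves} $K$ if it is as in (i). In that case, for $[x_{\eps}]\in K$ and small $\eps$, the germ of $F_{\eps}^{v}$ at $x_{\eps}$ depends only on $v|_{D_{\lambda}}$.

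For $x\in X$ put $f(x):=[F_{\eps}^{v_{\lambda}}(x_{\eps})]$, where $\lambda$ serves some $K\ni x$. Let $\mu$ serve another such set. For large $i$, either $i\in D_{\lambda}\cap D_{\mu}$ and $v_{\lambda}(i)=v_{\mu}(i)$, or the $i$-th bump vanishes at $x_{\eps_{i}}$. So $f$ is well defined.

Cover $X$ by sharp balls $U_{j}$ whose closures lie in $X$, and let $\lambda_{j}$ serve these closures. Given $K$, served by $\lambda$, let $w_{j}:=v_{\lambda}$ on $D_{\lambda}$ and $w_{j}:=v_{\lambda_{j}}$ elsewhere. Then $w_{j}=^{*}v_{\lambda_{j}}$ on $D_{\lambda_{j}}$, so $(F_{\eps}^{w_{j}})$ defines $f|_{U_{j}}$. At a point of $K$, for small $\eps$, all the $F_{\eps}^{w_{j}}$ have the same germ as $F_{\eps}^{v_{\lambda}}$. Thus the DCC holds on $K$.

Suppose that $(F_{\eps})$ defines $f$. Let $v(i):=1$ if $F_{\eps_{i}}(y_{i})>1/2$, and $v(i):=0$ otherwise. Given $\lambda$, take $(x_{\eps})$ as in (ii) and let $\mu$ serve $[\{x_{\eps}\}]$. Then $D_{\lambda}\setminus D_{\mu}$ is finite and $F_{\eps_{i}}(y_{i})-v_{\mu}(i)\to0$ along $D_{\lambda}$. So $v=^{*}v_{\mu}=^{*}v_{\lambda}$ on $D_{\lambda}$, contrary to nontriviality.
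\end{proof}

\begin{thm}\label{thm:gap}
There is an increasing family $(r_{\xi})_{\xi<\omega_{1}}$ in $\rti$, with $1\le r_{\xi}\le3$, such that the convex sharply open set $X=\bigcup_{\xi}(-r_{\xi},r_{\xi})$ does not have the compact gluing property.
\end{thm}

\begin{proof}
By \cite{Hau} there are sets $a_{\xi},b_{\xi}\subseteq\N$, $\xi<\omega_{1}$, increasing modulo finite sets and with $a_{\xi}\cap b_{\xi}=\emptyset$, such that no set almost contains every $a_{\xi}$ and is almost disjoint from every $b_{\xi}$. So the sets $D_{\xi}:=a_{\xi}\cup b_{\xi}$ and the characteristic functions of the $a_{\xi}$ form a nontrivial coherent family.

Put $\eps_{i}:=1/(i+1)$. Let $r_{\xi\eps}:=3$ if $\eps=\eps_{i}$ with $i\in D_{\xi}$, and $r_{\xi\eps}:=1$ otherwise. We apply Lem.~\ref{lem:obstr} with $y_{i}=2$ and $t=1$. For (i), let $x_{\eps}\in K_{\eps}$ have maximal modulus. Then $|[x_{\eps}]|<r_{\xi}$ for some $\xi$, so $K_{\eps}\subseteq(-r_{\xi\eps},r_{\xi\eps})$ for small $\eps$. For (ii), take the point $r_{\xi}-1$.
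\end{proof}

\begin{rem}
In \cite[Sec.~9]{GKV} the sheaf theorem is applied to unions of strongly internal sets, that is, to arbitrary sharply open sets, with nets that may depend on the functionally compact subset. By Thm.~\ref{thm:gap}, such data need not glue. By Thm.~\ref{thm:sheaf}, they do glue if the nets are chosen independently of that subset.
\end{rem}

\subsection{Cluster domains}

The set in Thm.~\ref{thm:gap} comes from a transfinite construction. Domains met in practice are usually described by countably many asymptotic quantities. The following notion, analogous to Henson's countably determined sets \cite{Hen}, expresses this. Put $E:=I\times\R^{n}$.

\begin{defn}
A nonempty $X\subseteq\rti^{n}$ is a \emph{cluster domain} if there are a compact metrizable space $\Sigma$, an arbitrary subset $Z\subseteq\Sigma$ and an arbitrary map $\phi:E\to\Sigma$ with the following property: a net $(x_{\eps})$ in $\R^{n}$ represents a point of $X$ if and only if all the cluster points of $\phi(\eps,x_{\eps})$, as $\eps\to0$, lie in $Z$.
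\end{defn}

\begin{example}\label{exa:cluster}~
\begin{enumerate}
\item Let $X$ have an exhaustion by nonempty sets $K_{q}$. By (F4), choose $V_{q\eps}=K_{q\eps}+B(0,\rho^{s_{q}})$ with $[V_{q\eps}]\subseteq K_{q+1}$. Then $X$ is a cluster domain, with $\Sigma=\N\cup\{\infty\}$, $Z=\N$ and $\phi(\eps,y)=\inf\{q\mid y\in V_{q\eps}\}$.
\item Nonempty countable intersections of cluster domains are cluster domains, as one sees by taking products.
\item Let $\emptyset\ne Z\subseteq\R^{n}$, $\Sigma=\R^{n}\cup\{\infty\}$ and $\phi(\eps,y)=y$. We obtain a sharply open cluster domain $\mathrm{c}(Z)$. For open $Z$ it is the usual set of compactly supported points, and $\mathrm{c}(\{0\})=D_{\infty}$.

If $Z$ is not open, $\mathrm{c}(Z)$ has no exhaustion. Indeed, let $z_{k}\notin Z$ converge to $z\in Z$, and let $K_{q}=[K_{q\eps}]\subseteq\mathrm{c}(Z)$ be nonempty and functionally compact. Each $\dist(z_{k},K_{q\eps})$ is bounded away from $0$ for small $\eps$. So there are distinct $\eps_{k}\to0$ with $\dist(z_{k},K_{q\eps_{k}})\ge\rho_{\eps_{k}}$ for $q\le k$. The point equal to $z_{k}$ at $\eps_{k}$ and to $z$ elsewhere lies in $\mathrm{c}(Z)$ but in no $K_{q}$.
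\end{enumerate}
\end{example}

For the rest of this section, $X$ is a sharply open cluster domain and $(a_{\eps})$ represents a point of $X$. By lifting $\phi$ through a continuous surjection $\{0,1\}^{\N}\to\Sigma$ and pulling back $Z$, we may assume $\Sigma=\{0,1\}^{\N}$. Let $O_{k}(z)$ be the set of points that share their first $k$ coordinates with $z$.

For $A\subseteq E$, with fibers $A_{\eps}$, let $\Cl(A)$ be the compact set of all limits of sequences $\phi(\eps_{i},y_{i})$ with $(\eps_{i},y_{i})\in A$ and $\eps_{i}\to0$. Call $A$ \emph{tame} if $\Cl(A)\subseteq Z$. This depends only on the fibers for small $\eps$, and passes to subsets and finite unions. The graph of a net is tame exactly if the net represents a point of $X$.

For tame $A$, Lem.~\ref{lem:unif} shows that
\[
K_{A}:=[A_{\eps}\cup\{a_{\eps}\}]
\]
is a functionally compact subset of $X$. Conversely, if $[K_{\eps}]\subseteq X$ is nonempty and functionally compact, the set with fibers $K_{\eps}$ is tame. We write $A^{s}$ for the set with fibers $A_{\eps}+B(0,\rho^{s})$.

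\begin{lem}\label{lem:tame}~
\begin{enumerate}
\item If $z\in Z$ and the sets $A_{t}\subseteq\phi^{-1}(O_{t}(z))$, $t\in\N$, are tame, so is their union.
\item Given $t(z)\in\N$ for each $z\in Z$, there is a cover of $Z$ by pairwise disjoint clopen sets, each contained in some $O_{t(z)}(z)$. For small $\eps$, $\phi$ maps a given tame set into finitely many of them.
\item If $A$ is tame, then $A^{s}$ is tame for some $s$.
\item There is a map $s:E\to\N$ with the following property. Put $B_{\eps,y}:=B(y,\rho^{s(\eps,y)})$. For every tame $A$, the map $s$ is bounded on $A$ for small $\eps$, and $\widehat{A}:=\bigcup_{(\eps,y)\in A}\{\eps\}\times B_{\eps,y}$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
(i): A sequence in the union either has infinitely many terms in one $A_{t}$, or its image under $\phi$ tends to $z$.

(ii): There are only countably many sets $O_{t(z)}(z)$, and we make them disjoint successively. The last claim follows from the compactness of $\Cl(A)$.

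(iii): We adapt the argument of \cite[Lem.~3.12]{Ver}. Suppose that each $A^{s}$ contains a sequence $(\eps_{si},y_{si})_{i}$ with $\eps_{si}\to0$, along which $\phi$ tends to a point outside $Z$. Passing to subsequences, we may assume that all the $\eps_{si}$ are distinct. For $\eps=\eps_{si}$ choose $x_{\eps}\in A_{\eps}$ within $\rho^{s}$ of $y_{si}$, and put $x_{\eps}:=a_{\eps}$ otherwise. Then $x=[x_{\eps}]\in X$. For fixed $s$, replacing $x_{\eps_{si}}$ by $y_{si}$ for all $i$ gives a point outside $X$ within $\drho^{s}$ of $x$. This contradicts openness.

(iv): For each $z\in Z$ there is $t=t(z)$ such that $A^{t}$ is tame for all tame $A\subseteq\phi^{-1}(O_{t}(z))$. Otherwise the union of a sequence of counterexamples would be tame by (i) and would contradict (iii). Take a cover as in (ii). Let $s$ be the corresponding $t(z)$ on the preimage of each of its members, and $0$ elsewhere.
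\end{proof}

\subsection{Necessity of exhaustions under the continuum hypothesis}

For $h\in\N^{\N}$ put $L_{h}:=\{(k,l)\in\N^{2}\mid l\le h(k)\}$.

\begin{thm}\label{thm:CH}
Assume CH. A sharply open cluster domain has the compact gluing property if and only if it has an exhaustion.
\end{thm}

\begin{proof}
One implication follows from Cor.~\ref{cor:exh}. For the other, we first recall a construction going back to \cite{MP}. Enumerate $\N^{\N}$ as $(h'_{\xi})_{\xi<\omega_{1}}$ and the maps $\N^{2}\to\{0,1\}$ as $(w_{\xi})_{\xi<\omega_{1}}$. Suppose that a coherent family $(L_{h_{\eta}},v_{\eta})_{\eta<\xi}$ has been defined. Being countable, it is trivialized by some $v$: list it as a sequence, and at each point use the first member whose set contains that point. Choose $h_{\xi}\ge h'_{\xi}$ eventually strictly greater than each $h_{\eta}$. Let $v_{\xi}:=1-w_{\xi}$ on the graph of $h_{\xi}$, and $v_{\xi}:=v$ elsewhere. The resulting family $(L_{h_{\xi}},v_{\xi})_{\xi<\omega_{1}}$ is coherent and nontrivial, and every $L_{h}$ is contained in some $L_{h_{\xi}}$.

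Suppose that $X$ has no exhaustion. Then there is $z\in Z$ for which no $\phi^{-1}(O_{k}(z))$ is tame. Otherwise $Z$ would be covered by countably many clopen sets with tame preimages $A_{0},A_{1},\dots$. Let $C_{0}$ be the graph of $(a_{\eps})$, and use Lem.~\ref{lem:tame}.(iii) to define tame sets $C_{q+1}:=(C_{q})^{s_{q}}\cup A_{q}$. The sets $K_{C_{q}}$ would form an exhaustion.

Hence for each $k$ there are points $e_{kl}=(\eps_{kl},y_{kl})\in\phi^{-1}(O_{k}(z))$, $l\in\N$, such that $\phi(e_{kl})\to z_{k}\notin Z$ as $l\to\infty$. We can take the $\eps_{kl}$ distinct and less than $1/(k+l+1)$. Each set $\{e_{kl}\mid(k,l)\in L_{h}\}$ has $z$ as its only cluster point and is therefore tame. This gives assumption (ii) of Lem.~\ref{lem:obstr}.

We claim that there is $t$ such that, for each $k\ge t$, every tame set meets only finitely many of the balls $\{\eps_{kl}\}\times B(y_{kl},\rho_{\eps_{kl}}^{t})$, $l\in\N$. If not, for each $t$ we find $k_{t}\ge t$ and an infinite tame set $A'_{t}$ whose points lie in distinct balls of this kind with $k=k_{t}$. The union $A'$ of these sets is tame. Indeed, it suffices to consider a sequence of points of $A'_{t}$ with $t\to\infty$. The centers of the corresponding balls form a set $C$ with $\Cl(C)\subseteq\{z\}$. Some $C^{s}$ is tame, and it contains almost all terms of the sequence. Now some $(A')^{s}$ is tame as well. But it contains infinitely many of the points $e_{k_{s}l}$, so $z_{k_{s}}\in Z$, a contradiction.

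Delete the first $t$ sequences and renumber the others. By the claim, each tame set meets only balls whose indices lie in some $L_{h}$. This gives assumption (i) of Lem.~\ref{lem:obstr}, and $X$ does not have the compact gluing property.
\end{proof}

\subsection{Gluing in Cohen extensions}

Consider the following principle.
\begin{enumerate}
\item[(T)] Let $(Y,d)$ be a metric space and let $u_{h}:L_{h}\to Y$, $h\in\N^{\N}$. Suppose that, for all $h,h'$ and $\delta>0$, we have $d(u_{h},u_{h'})\le\delta$ at all but finitely many points of $L_{h}\cap L_{h'}$. Then for each $\delta>0$ there is $u:\N^{2}\to Y$ such that, for all $h$, $d(u,u_{h})\le\delta$ at all but finitely many points of $L_{h}$.
\end{enumerate}
For countable discrete $Y$, the next lemma is due to Kamo \cite{Kam}. We need it for nonseparable $Y$. For the basic facts on Cohen forcing, see \cite{Kun}.

\begin{lem}\label{lem:kamo}
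The principle \textup{(T)} holds after adding $\kappa\ge\aleph_{2}$ Cohen reals to any model of ZFC.
\end{lem}

\begin{proof}
We force with the finite partial maps $\kappa\times\N\to\N$. Let $G$ be generic and let $h_{\xi}$, $\xi<\kappa$, be the Cohen reals. Fix a rational $\delta>0$, names for $Y$, $d$ and $(u_{h})$, and $p\in G$ forcing the hypothesis of (T). Write $L_{\xi}$ and $u_{\xi}$ for $L_{h_{\xi}}$ and $u_{h_{\xi}}$. In the ground model choose, for all $\xi,\eta<\omega_{1}$ and $i\in\N^{2}$, a maximal antichain of conditions deciding the statement
\begin{equation}\label{eq:far}
i\in L_{\xi}\cap L_{\eta}\quad\text{and}\quad d(u_{\xi}(i),u_{\eta}(i))>2\delta.
\end{equation}
These $\aleph_{1}$ antichains are countable. So some $\beta<\kappa$ occurs neither in $p$ nor in any of their members.

In the extension, choose for each $\xi<\omega_{1}$ a number $n_{\xi}$ and a condition $q_{\xi}\in G$ forcing that $d(u_{\xi},u_{\beta})\le\delta$ at all $(k,l)\in L_{\xi}\cap L_{\beta}$ with $k\ge n_{\xi}$. Enlarge $n_{\xi}$ so that $q_{\xi}$ is undefined at $(\beta,k)$ for $k\ge n_{\xi}$. On an uncountable set $H\subseteq\omega_{1}$, $n_{\xi}$ has a constant value $n^{*}$.

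For $\xi,\eta\in H$ and $i=(k,l)$ with $k\ge n^{*}$, statement \eqref{eq:far} is false. Otherwise it is forced by a member $q\in G$ of its antichain. The condition $p\cup q\cup q_{\xi}\cup q_{\eta}$ is undefined at $(\beta,k)$, and we extend it by the value $l$ there. The new condition forces $i\in L_{\beta}$, and hence a violation of the triangle inequality.

Put $u(i):=u_{\xi}(i)$ for some $\xi\in H$ with $i\in L_{\xi}$, and choose $u(i)$ arbitrarily if there is no such $\xi$. Suppose that $S:=\{i\in L_{h}\mid d(u(i),u_{h}(i))>3\delta\}$ is infinite for some $h$. The set $S$ belongs to the extension by countably many of the Cohen reals, so some $h_{\xi}$ with $\xi\in H$ is generic over a model containing $S$. Since $S$ has infinitely many first coordinates, $S\cap L_{\xi}$ is infinite. At almost all points of this set, $d(u,u_{\xi})\le2\delta$ and $d(u_{\xi},u_{h})\le\delta$, a contradiction.
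\end{proof}

A \emph{lifting} of $f:X\to\rti$ on $S\subseteq X$ is a map $g:E\to\R$ such that $(g(\eps,x_{\eps}))$ represents $f(x)$ for every representative of every $x\in S$.

\begin{lem}\label{lem:lift}
Assume \textup{(T)}. If $f:X\to\rti$ has a lifting $g_{A}$ on $K_{A}$ for every tame $A$, then it has a lifting on $X$.
\end{lem}

\begin{proof}
By Lem.~\ref{lem:unif}, $g_{A}-g_{A'}$ is uniformly negligible on $A\cap A'$. Fix $m\in\N$. For $g:E\to\R$ and tame $A$ put
\[
\nu(g,A):=\limsup_{\eps\to0}\ \rho^{-m}\sup_{y\in A_{\eps}}|g-g_{A}|(\eps,y),
\]
where $\sup\emptyset=0$. Then $\nu(g,A\cup A')=\max(\nu(g,A),\nu(g,A'))$.

Fix $z\in Z$. For $e=(\eps,y)$ let $l(e):=\lfloor1/\eps\rfloor$, and let $k(e)$ be the largest $k\le l(e)$ with $\phi(e)\in O_{k}(z)$. Let $E_{kl}$ be the set where these two functions have the values $k$ and $l$, and put $A_{h}:=\bigcup_{(k,l)\in L_{h}}E_{kl}$. The sets $A$ with $\Cl(A)\subseteq\{z\}$ are exactly the subsets of the sets $A_{h}$. Let $Y:=\R^{E}$, with the metric $\min(1,\sup|v-w|)$, and
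\[
u_{h}(k,l):=\rho^{-m}g_{A_{h}}\cdot1_{E_{kl}}\in Y.
\]
Since $k\le1/\eps$ on $E_{kl}$, the hypothesis of (T) is satisfied. Take $u$ for $\delta=1/2$, and let $g^{z}:=\rho^{m}u(k,l)$ on $E_{kl}$. Then $\nu(g^{z},A)\le1/2$ whenever $\Cl(A)\subseteq\{z\}$.

There is $t$ such that $\nu(g^{z},A)\le1$ for all tame $A\subseteq\phi^{-1}(O_{t}(z))$. Otherwise take counterexamples $A'_{t}$. Their union $A'$ is tame by Lem.~\ref{lem:tame}.(i). In each $A'_{t}$ pick a point with $\eps<1/(t+1)$ at which $|g^{z}-g_{A'}|>\rho^{m}$. These points form a set $C$ with $\Cl(C)=\{z\}$ and $\nu(g^{z},C)\ge1$, which is impossible.

By Lem.~\ref{lem:tame}.(ii) we can piece the $g^{z}$ together into a map $g_{m}$ with $\nu(g_{m},A)\le1$ for all tame $A$. So $|g_{m}-g_{A}|\le2\rho^{m}$ on $A$ for small $\eps$.

Finally, let $m(e)$ be the largest $m\le1/\eps$ such that $|g_{i+1}-g_{i}|(e)\le3\rho^{i}$ for all $i<m$, and put $g(e):=g_{m(e)}(e)$. For fixed $m$ and tame $A$ we have $m(e)\ge m$ on $A$ for small $\eps$, and hence $|g-g_{A}|\le8\rho^{m}$ there. Applying this to graphs of representatives, we see that $g$ is a lifting on $X$.
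\end{proof}

\begin{thm}\label{thm:cohen}
Assume \textup{(T)}, and let $X$ be a sharply open cluster domain. If a gluing datum satisfies \textup{(C)} on each functionally compact subset of $X$, then $f$ is a GSF. In particular, $X$ has the compact gluing property.
\end{thm}

\begin{proof}
Let $A$ be tame. We may assume that it contains the graph of $(a_{\eps})$. Choose $s$ such that $A^{s}$ is tame. The sharply open set $V:=\sint{(A^{s})_{\eps}}$ satisfies $K_{A}\subseteq V\subseteq K_{A^{s}}$, so (C) holds on $V$. By Thm.~\ref{thm:sheaf}.(ii), $f|_{V}$ is defined by a net $(F_{\eps}^{A})$. By (F3), the maps $\partial^{\alpha}f:X\to\rti$ are well defined, and $\partial^{\alpha}F^{A}$ is a lifting of $\partial^{\alpha}f$ on $K_{A}$. Lem.~\ref{lem:lift} gives liftings $g^{\alpha}$ of $\partial^{\alpha}f$ on $X$.

Let $s$ and $B_{\eps,y}$ be as in Lem.~\ref{lem:tame}.(iv). Let $k(\eps,y)$ be the largest integer $k\in[0,1/\eps]$ for which some $u\in\cinfty(\R^{n})$ satisfies
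\[
|\partial^{\alpha}u-g^{\alpha}(\eps,\cdot)|\le\rho^{k}\quad\text{on }B_{\eps,y}\text{ for all }|\alpha|<k,
\]
and let $u_{\eps,y}$ be such a function. Put $W_{\eps,y}:=\{y'\in B_{\eps,y}\mid y\in B_{\eps,y'}\}$. We check the assumptions of Lem.~\ref{lem:patch} for the pairs $(W_{\eps,y},u_{\eps,y})$, $y\in\R^{n}$.

Let $A$ be the graph of a representative $(x_{\eps})$ of $x\in X$. For large $t$, the set $A^{t}$ is tame and $s\le t$ on it for small $\eps$. Then $W_{\eps,x_{\eps}}\supseteq B(x_{\eps},\rho^{t})$, which gives (i).

Now let $x\in\sint{W_{\eps,y_{\eps}}}$. The graph $C$ of $(y_{\eps})$ lies in $\widehat{A}$ for small $\eps$, so $C$ and $\widehat{C}$ are tame. By Lem.~\ref{lem:unif}, each $\partial^{\alpha}F^{\widehat{C}}-g^{\alpha}$ is uniformly negligible on $\widehat{C}$. Hence $k(\eps,y_{\eps})\to\infty$. Therefore $(\partial^{\alpha}u_{\eps,y_{\eps}}(x_{\eps}))$ represents $\partial^{\alpha}f(x)$ for every $\alpha$, which gives (ii).
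\end{proof}

Combining Example~\ref{exa:cluster}.(iii), Thm.~\ref{thm:CH}, Lem.~\ref{lem:kamo} and Thm.~\ref{thm:cohen}, we obtain

\begin{cor}
If ZFC is consistent, the compact gluing property of $D_{\infty}$ is independent of ZFC. The same is true for $\mathrm{c}([0,1])$ and for $\mathrm{c}(\mathbb{Q})$.
\end{cor}

\section{The concrete site of all generalized smooth functions}\label{sec:site}

Since Lem.~\ref{lem:patch} places no restriction on the domain, we can define a site directly on the small category $\gsf$. The idea is to treat the $\eps$-dependent index as one more coordinate, ranging over the hypernatural numbers $\hN:=\{[m_{\eps}]\in\rti\mid m_{\eps}\in\N\}$.

We use the terminology of \cite[Sec.~9]{GKV}. Our covering families consist of single arrows. They form a \emph{coverage} if, for each cover $p$ of $X$ and each arrow $\psi:X'\to X$, there is a cover $p'$ of $X'$ such that $\psi\circ p'$ factors through $p$. A site is \emph{concrete} if all representable presheaves are sheaves, there is a terminal object whose functor of points is faithful, and covers are surjective on points.

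\begin{defn}
Let $X\subseteq\rti^{n}$ and let $\mathcal{U}=(U_{m\eps})_{m\in\N,\eps\in I}$ be a family of subsets of $\R^{n}$. Using integer representatives, put
\[
X_{\mathcal{U}}:=\{(x,[m_{\eps}])\in X\times\hN\mid x\in\sint{U_{m_{\eps},\eps}}\}\subseteq\rti^{n+1}.
\]
The projection $p:X_{\mathcal{U}}\to X$ is a \emph{dynamic cover} if it is surjective.
\end{defn}

If $(\Phi_{\eps})$ defines a GSF on $X_{\mathcal{U}}$, the functions $\Phi_{\eps}(\cdot,m)$ satisfy (M) for hypernatural indices. Constancy on the fibers of $p$ is then condition (C).

\begin{thm}\label{thm:site}
Dynamic covers form a coverage on $\gsf$, and the resulting site is concrete. Hence the Yoneda embedding is a full and faithful functor from the whole of $\gsf$ into the Grothendieck topos of sheaves on this site.
\end{thm}

\begin{proof}
Let $p:X_{\mathcal{U}}\to X$ be a dynamic cover, and let $\psi:X'\to X$ be defined by $(\psi_{\eps})$. The functions
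\[
\delta_{m\eps}(y):=\min\Bigl(\frac{1}{m+1},\dist(y,U_{m\eps}^{c})\Bigr),\qquad\sigma_{\eps}:=\sup_{m}\delta_{m\eps}
\]
are $1$-Lipschitz. Put $U'_{m\eps}:=\psi_{\eps}^{-1}(\{\delta_{m\eps}>\sigma_{\eps}/2\})$. Let $x'=[x'_{\eps}]\in X'$ and $x_{\eps}:=\psi_{\eps}(x'_{\eps})$. Since $p$ is surjective, $\sigma_{\eps}(x_{\eps})\ge\rho^{s}$ for some $s$ and small $\eps$. Choose $m_{\eps}$ with $\delta_{m_{\eps},\eps}(x_{\eps})\ge\frac{3}{4}\sigma_{\eps}(x_{\eps})$. Then $(m_{\eps})$ is moderate. Another representative of $x'$ changes $x_{\eps}$ only negligibly, so $x'\in\sint{U'_{m_{\eps},\eps}}$. Thus $\mathcal{U}'$ gives a dynamic cover of $X'$.

For any $(x',[m_{\eps}])\in X'_{\mathcal{U}'}$ we have $\delta_{m_{\eps},\eps}(x_{\eps})\ge\rho^{s}/2$ for small $\eps$. So the GSF $\psi\times\mathrm{id}$ maps $X'_{\mathcal{U}'}$ into $X_{\mathcal{U}}$, and we have a coverage.

The point $\rti^{0}$ is terminal, and arrows out of it are just points. So its functor of points is faithful, and covers are surjective by definition. It remains to show that $\gsf(-,Y)$ is a sheaf. A compatible section $\Phi:X_{\mathcal{U}}\to Y$ is constant on the fibers of $p$, as one sees by testing with points. Hence $\Phi=f\circ p$ for a unique map $f:X\to Y$. Let $(\Phi_{\eps})$ define $\Phi$, and apply Lem.~\ref{lem:patch} componentwise to the pairs
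\[
\bigl(U_{m\eps}\cap B(c,1/(m+1)),\ \Phi_{\eps}(\cdot,m)\bigr),\qquad m\in\N,\ c\in\R^{n}.
\]
Assumption (i) holds because $p$ is surjective. In (ii), the radius $1/(m_{\eps}+1)$ forces $(m_{\eps})$ to be moderate. So $(x,[m_{\eps}])\in X_{\mathcal{U}}$, and $(\Phi_{\eps})$ has the required properties at this point. Therefore $f$ is a GSF.
\end{proof}

\section{Conclusions and open questions}

For a single system of defining nets, the gluing problem has a complete answer. The DCC is necessary and sufficient on every set, and on sharply open sets only its condition on values matters. The exhaustion in \cite[Thm.~85]{GKV} serves to reconcile the systems chosen on different functionally compact sets. Among sharply open cluster domains, ZFC cannot prove that such a reconciliation is always possible on any set without an exhaustion, although it is consistent that it is possible on all of them.

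We have not characterized the compact gluing property for sharply open sets that are not cluster domains. We also do not know whether (M) can be omitted for arbitrary subsets of the line, since Example~\ref{exa:M} uses two dimensions.

\end{document}
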